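\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\Hzero}{\mathbb{H}_0}
\newcommand{\bdd}[1]{\mathcal{P}_{\mathrm{bd}}(#1)}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\AD}{\mathtt{AD}}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\ZFC}{\mathtt{ZFC}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

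\begin{document}

\title[Bounded invariants]{Bounded invariants for co-$\kappa$-Souslin equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a Glimm--Effros dichotomy for $\lambda$-Souslin equivalence relations with $\kappa$-Souslin complements, where $\kappa < \lambda$ and $\lambda$ is regular, in which the invariants are bounded subsets of $\lambda$. It yields an Ulm-type classification theorem for co-analytic equivalence relations without large cardinals, as well as its optimal analog at every odd level of the projective hierarchy under determinacy.
\end{abstract}

\maketitle

\section*{Introduction}

Our base theory is $\ZF + \DC$, and all cardinals are well-orderable. Ordinals carry the discrete topology, and their countable powers the product topology. A \emph{$\lambda$-presentation} of a subset of a Hausdorff space is a continuous map from a closed subset of $\lambda^\N$ onto it, and sets admitting such presentations are \emph{$\lambda$-Souslin}. A set is \emph{$\omega$-universally Baire} if its preimages under continuous maps from Polish spaces have the Baire property. We write $\bdd{\lambda}$ for the family of bounded subsets of $\lambda$.

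A \emph{homomorphism} from a binary relation $R$ to a binary relation $S$ is a map sending $R$-related pairs to $S$-related pairs, and a homomorphism from $(R,R')$ to $(S,S')$ is a map that is a homomorphism in both coordinates. A \emph{reduction} of $E$ to $F$ is a homomorphism from $(E, {\sim}E)$ to $(F, {\sim}F)$, and an \emph{embedding} is an injective reduction. Let $\Ezero$ denote eventual equality on $\Cantor$.

Harrington--Kechris--Louveau \cite{HKL} showed that a Borel equivalence relation into which $\Ezero$ does not embed can be classified by reals. Beyond the Borel sets, one must allow invariants like those that Ulm assigned to abelian $p$-groups, namely bounded subsets of $\omega_1$. Hjorth--Kechris \cite{HK} obtained such invariants for analytic equivalence relations that do not embed $\Ezero$, provided that every real has a sharp or every class is Borel (see also \cite{KanoveiUlm}). Hjorth \cite{HjorthCoanalytic} later obtained them for co-analytic equivalence relations, again assuming that every real has a sharp. For more complicated relations, Ditzen \cite{Ditzen}, Foreman--Magidor \cite{FM}, and Hjorth \cite{HjorthUniverse} established dichotomies in which the invariants are sets of ordinals. When a relation and its complement are $\lambda$-Souslin, arguments of this kind produce subsets of $\lambda$, which need not be bounded.

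We show that bounded sets suffice as soon as the complement has a presentation on a smaller cardinal. The result is a companion to the Harrington--Shelah theorem on co-$\kappa$-Souslin equivalence relations \cite{HS} and to Kanovei's theorem on $\kappa$-Souslin graphs \cite{KanoveiGraphs, MillerTwo}:

\begin{introtheorem} \label{intro:main}
Suppose that $\kappa < \lambda$ are infinite cardinals, $\lambda$ is regular, $X$ is a Hausdorff space, and $E$ is an $\omega$-universally Baire $\lambda$-Souslin equivalence relation on $X$ whose complement is $\kappa$-Souslin. Then at least one of the following holds:
\begin{enumerate}
\item There is a reduction of $E$ to equality on $\bdd{\lambda}$ that is ordinal definable from the given presentations of $E$ and ${\sim}E$.
\item There is a continuous embedding of $\Ezero$ into $E$.
\end{enumerate}
\end{introtheorem}

The case $\kappa = \omega$ and $\lambda = \omega_1$ gives the co-analytic dichotomy with no large cardinal hypothesis. In the presence of choice, the alternatives become exclusive once the classification is required to survive forcing:

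\begin{introtheorem}[$\ZFC$] \label{intro:coanalytic}
Suppose that $E$ is a co-analytic equivalence relation on $\Baire$. Then exactly one of the following holds:
\begin{enumerate}
\item There is a formula with a real parameter that defines a reduction of $E$ to equality on $\bdd{\omega_1}$, both in $V$ and in every set-generic extension of $V$.
\item There is a continuous embedding of $\Ezero$ into $E$.
\end{enumerate}
\end{introtheorem}

We do not claim that the reduction is always projective. It is $\bDelta^1_3$ in the codes when every real has a sharp, which is the conclusion of \cite{HjorthCoanalytic}.

As Theorem \ref{intro:main} uses nothing specific to $\omega_1$, it also applies at higher levels. Recall that $\bdelta^1_{2n+1}$ is the supremum of the lengths of the $\bDelta^1_{2n+1}$ prewellorderings.

\begin{introtheorem}[$\AD$] \label{intro:projective}
Suppose that $n \in \N$ and $E$ is an equivalence relation on $\Baire$ that is either $\bPi^1_{2n+1}$, or $\bSigma^1_{2n+1}$ with $\bDelta^1_{2n+1}$ classes. Then exactly one of the following holds:
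\begin{enumerate}
\item There is a reduction of $E$ to equality on $\bdd{\bdelta^1_{2n+1}}$.
\item There is a continuous embedding of $\Ezero$ into $E$.
\end{enumerate}
Moreover, there is a $\bPi^1_{2n+1}$ equivalence relation whose quotient is in bijection with $\bdd{\bdelta^1_{2n+1}}$, so no smaller set of invariants suffices.
\end{introtheorem}

From Miller's proof of Kanovei's theorem \cite{MillerTwo}, we take the idea of stratifying a Souslin set into analytic sets indexed by $\lambda^\N$ and then removing the index with a category quantifier. This is related to the generic codes of Kechris--Woodin \cite{KW}. Our new step is to evaluate the quantifier in each of the spaces $\alpha^\N$ as well. The value at $\lambda$ is invariant but unbounded, whereas the value at $\alpha < \lambda$ is bounded and determines the class, but need not be invariant. A reflection argument shows that the latter is often an initial segment of the former.

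Two known facts are proved, in the form that we need, in \S\ref{analytic}. The reflection argument occupies \S\ref{reflection}. A graph-theoretic strengthening of Theorem \ref{intro:main} is established in \S\ref{bounded}, and Theorems \ref{intro:coanalytic} and \ref{intro:projective} are derived in \S\ref{coanalytic} and \S\ref{projective}.

\section{Homomorphisms and embeddings} \label{analytic}

Background on classical and effective descriptive set theory can be found in \cite{Kechris} and \cite{Moschovakis}. Fix sequences $s_{n,0}, s_{n,1} \in 2^n$ such that:
\begin{itemize}
\item $s_{n,0} = s_{n,1}$ for all even $n$.
\item Every finite binary sequence is extended by $s_{n,0}$ for some even $n$.
\item Every pair of finite binary sequences is extended by $(s_{n,0}, s_{n,1})$ for some odd $n$.
\end{itemize}
Let $\Gzero$ and $\Hzero$ be the sets of pairs $(s_{n,0} \cat (0) \cat c, s_{n,1} \cat (1) \cat c)$, where $c \in \Cantor$, for which $n$ is even and odd, respectively.

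The following is an effective form of a dichotomy from \cite{MillerSurvey}. The argument goes back to \cite{HKL}.

\begin{proposition} \label{analytic:homomorphism}
Suppose that $r \in \Cantor$, $R$ is a $\Sigma^1_1(r)$ equivalence relation on $\Baire$, $G$ is an $(R \times R)$-invariant $\Sigma^1_1(r)$ binary relation on $\Baire$, and there are $G$-related points that lie in the same $R$-invariant $\Delta^1_1(r)$ sets. Then there is a continuous homomorphism $\pi \colon \Cantor \to \Baire$ from $(\Gzero, \Hzero)$ to $(G, R)$.
\end{proposition}

\begin{proof}
We suppress $r$. Write $a \mathrel{F} b$ if $a$ and $b$ lie in the same $R$-invariant $\Delta^1_1$ sets. As the set of codes of such sets is $\Pi^1_1$, it follows that $F$ is a $\Sigma^1_1$ equivalence relation containing $R$. The $\Sigma^1_1$ set $Y = \{ a \mid \exists b \ (a,b) \in F \cap G \}$ is non-empty by hypothesis.

\begin{lemma} \label{analytic:pairs}
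Suppose that $A$ and $A'$ are $\Sigma^1_1$ subsets of $\Baire$.
\begin{enumerate}
\item If $A \times A'$ intersects $F$, then it intersects $R$.
\item If $A$ intersects $Y$, then $A \times A$ intersects $F \cap G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following two properties of a set $B$:
\begin{equation*}
(B \times A') \cap R = \emptyset \qquad \text{and} \qquad (B \times B) \cap F \cap G = \emptyset.
\end{equation*}
Each is $\Pi^1_1$ on $\Sigma^1_1$, and is preserved by $R$-saturations and increasing unions. If $A$ has one of them, then the first reflection theorem and $\Pi^1_1$ number uniformization yield a uniformly $\Delta^1_1$ sequence of sets $B_k$ with that property such that $A \subseteq B_0$ and $[B_k]_R \subseteq B_{k+1}$. Hence $B = \bigcup_{k \in \N} B_k$ is an $R$-invariant $\Delta^1_1$ superset of $A$ with that property, and is therefore $F$-invariant.

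For the first property, $B$ is disjoint from $A'$, so $A \times A'$ misses $F$. For the second, $B$ is disjoint from $Y$, thus so too is $A$.
\end{proof}

Fix $\Pi^0_1$ sets $W_k \subseteq (\Baire)^3$, depending only on the parity of $k$, that project onto $G$ for even $k$ and onto $R$ for odd $k$. An \emph{$n$-configuration} consists of a map $\gamma \colon 2^n \to Y$ whose values are pairwise $F$-related, together with points $w(k,t) \in \Baire$, for $k < n$ and $t \in 2^{n-k-1}$, such that
\begin{equation*}
(\gamma(s_{k,0} \cat (0) \cat t), \gamma(s_{k,1} \cat (1) \cat t), w(k,t)) \in W_k.
\end{equation*}
The \emph{halves} of an $(n+1)$-configuration $(\gamma, w)$ are the $n$-configurations given by $\gamma_i(t) = \gamma(t \cat (i))$ and $w_i(k,t) = w(k, t \cat (i))$, for $i < 2$.

If $\calA$ is a non-empty $\Sigma^1_1$ set of $n$-configurations, then the $\Sigma^1_1$ set of $(n+1)$-configurations with both halves in $\calA$ is also non-empty. Indeed, applying Lemma \ref{analytic:pairs} to the sets $\{ \gamma(s_{n,i}) \mid (\gamma, w) \in \calA \}$ gives $(\gamma_0, w_0), (\gamma_1, w_1) \in \calA$ such that $(\gamma_0(s_{n,0}), \gamma_1(s_{n,1}))$ is in $F \cap G$ if $n$ is even, and in $R$ if $n$ is odd. These can be joined by choosing a suitable $w(n, \emptyset)$.

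We can therefore find non-empty $\Sigma^1_1$ sets $\calA_n$ of $n$-configurations such that the halves of the elements of $\calA_{n+1}$ are in $\calA_n$, and all of the sequences $\gamma(t) \res n$ and $w(k,t) \res n$ are independent of the choice of $(\gamma, w) \in \calA_n$. Define continuous maps $\pi, \pi_k \colon \Cantor \to \Baire$ by
\begin{equation*}
\pi(c) \res n = \gamma(c \res n) \res n \quad \text{and} \quad \pi_k(c) \res n = w(k, c \res (n-k-1)) \res n,
\end{equation*}
where $n > k$ and $(\gamma, w) \in \calA_n$. As $W_k$ is closed, it contains the triple $(\pi(s_{k,0} \cat (0) \cat c), \pi(s_{k,1} \cat (1) \cat c), \pi_k(c))$ for all $c \in \Cantor$.
\end{proof}

The passage from homomorphisms to embeddings is also as in \cite{MillerSurvey}.

\begin{proposition} \label{analytic:embedding}
Suppose that $X$ is a Hausdorff space, $E$ is an equivalence relation on $X$, $\pi \colon \Cantor \to X$ is continuous, and $E' = (\pi \times \pi)^{-1}(E)$.
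\begin{enumerate}
\item If $E'$ has the Baire property and misses $\Gzero$, then it is meager.
\item If $E'$ is meager and contains $\Hzero$, then there is a continuous embedding of $\Ezero$ into $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $E'$ is non-meager and has the Baire property, then the Kuratowski--Ulam theorem yields an $E'$-class that is comeager in a basic open set, and therefore in the set of extensions of $s_{n,0}$ for some even $n$. This class contains both $s_{n,0} \cat (0) \cat c$ and $s_{n,0} \cat (1) \cat c$ for comeagerly many $c$, which proves (1).

For (2), note that $D = \{ (c,d) \mid \pi(c) = \pi(d) \}$ is a closed subset of $E'$, and is therefore nowhere dense. Fix a decreasing sequence of dense open symmetric sets $U_k \subseteq {\sim}D$ whose intersection misses $E'$. We recursively choose binary sequences $u_{k,0}$ and $u_{k,1}$ of equal length. Writing $u(t) = u_{0,t(0)} \cat \cdots \cat u_{k-1,t(k-1)}$ for $t \in 2^k$, we require that:
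\begin{itemize}
\item For all $t, t' \in 2^k$, every pair of extensions of $u(t) \cat u_{k,0}$ and $u(t') \cat u_{k,1}$ is in $U_k$.
\item There is an odd $n$ with $u(0^k) \cat u_{k,i} = s_{n,i} \cat (i)$ for both $i < 2$.
\end{itemize}
The first requirement can be met by finitely many extensions, and the second by one more.

Set $\iota(c) = \bigcup_{k \in \N} u(c \res k)$. Then $\iota$ sends the pairs $(0^k \cat (0) \cat c, 0^k \cat (1) \cat c)$ into $\Hzero$. As these pairs generate $\Ezero$, it is a homomorphism from $\Ezero$ to $E'$. If $c(k) \neq d(k)$, then $(\iota(c), \iota(d)) \in U_k$. It follows that $\pi \circ \iota$ is injective, and sends $\Ezero$-inequivalent points to $E$-inequivalent points.
\end{proof}

\section{Reflection of category} \label{reflection}

Let $\lambda$ be an infinite ordinal. We say that $A \subseteq \lambda^\N$ is \emph{uniformly analytic} if it is the projection of a closed subset of $\lambda^\N \times \Baire$. For $s \in \lambda^{<\N}$, let $\calN_s$ be the set of extensions of $s$ in $\lambda^\N$. The \emph{trace} of $A$ at an infinite ordinal $\alpha \le \lambda$ is
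\begin{equation*}
\tr_\alpha(A) = \{ s \in \alpha^{<\N} \mid A \cap \alpha^\N \text{ is comeager in } \calN_s \cap \alpha^\N \}.
\end{equation*}
The Baire category theorem holds in each $\alpha^\N$, since $\alpha^{<\N}$ is well-orderable. Under choice, part (1) of the next proposition follows from the classical fact that the Souslin operation preserves the Baire property. We give a direct proof, which works in our base theory and also yields part (2).

\begin{proposition} \label{reflection:main}
Suppose that $\lambda$ is an infinite ordinal and $A \subseteq \lambda^\N$ is uniformly analytic.
\begin{enumerate}
\item If $\alpha \le \lambda$ is infinite, then $A$ and $\bigcup_{s \in \tr_\alpha(A)} \calN_s$ agree on a comeager subset of $\alpha^\N$.
\item There are functions $h_k \colon \lambda^{<\N} \to \lambda^{<\N}$, for $k \in \N$, such that $\tr_\alpha(A) = \tr_\lambda(A) \cap \alpha^{<\N}$ whenever $\alpha \le \lambda$ is infinite and $\alpha^{<\N}$ is closed under every $h_k$.
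\end{enumerate}
\end{proposition}

\begin{proof}
Fix a tree $T$ on $\lambda \times \N$ whose body projects onto $A$. For $s \in \lambda^{<\N}$, let $T_s$ be the set of $t \in \N^{<\N}$ with $|t| \le |s|$ and $(s \res |t|, t) \in T$. Define a monotone operator on subsets of $\lambda^{<\N} \times \N^{<\N}$ by
\begin{equation*}
\Phi(L) = \{ (s,t) \mid \exists s' \sqsupseteq s \ \forall s'' \sqsupseteq s' \ \exists n \in \N \ (s'', t \cat (n)) \in L \}.
\end{equation*}
Set $L^0 = \{ (s,t) \mid \exists s' \sqsupseteq s \ t \in T_{s'} \}$ and $L^{\xi+1} = \Phi(L^\xi)$, and take intersections at limit ordinals. As $\Phi(L^0) \subseteq L^0$, these sets decrease to a fixed point $L^\infty$ of $\Phi$.

Let $\rho(s,t)$ be the least $\xi$ with $(s,t) \notin L^\xi$, or $\infty$ if there is none. Then $\rho(s,t)$ is never a limit ordinal, and $s \sqsubseteq s'$ implies $\rho(s',t) \le \rho(s,t)$. We say that $s$ is \emph{$t$-stable} if $\rho(s',t) = \rho(s,t)$ for all $s' \sqsupseteq s$, and \emph{$t$-large} if, in addition, this value is $\infty$. Every sequence has a $t$-stable extension.

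\begin{lemma} \label{reflection:ranks}
Suppose that $s \in \lambda^{<\N}$ and $t \in \N^{<\N}$.
\begin{enumerate}
\item If $\rho(s,t) = \infty$, then $s$ has a $t \cat (n)$-large extension for some $n$.
\item If $\rho(s,t) < \infty$, $s$ is $t \cat (n)$-stable, and $\rho(s, t \cat (n)) > 0$, then $\rho(s, t \cat (n)) < \rho(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the fact that $(s,t) \in \Phi(L^\infty)$ gives $s' \sqsupseteq s$ and $n \in \N$ with $(s', t \cat (n)) \in L^\infty = \Phi(L^\infty)$. A witness to the latter membership also witnesses it for each of its own extensions, after being lengthened if necessary, and is therefore $t \cat (n)$-large.

For (2), note that if $\xi < \rho(s, t \cat (n))$, then $(s'', t \cat (n)) \in L^\xi$ for all $s'' \sqsupseteq s$, so $\xi + 1 < \rho(s,t)$. It follows that $\rho(s, t \cat (n)) \neq \infty$, so it is of the form $\xi + 1$, and is therefore below $\rho(s,t)$.
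\end{proof}

Let $P$ be the set of $\emptyset$-large sequences. Let $D_t$ be the set of $t$-stable sequences $s$ such that either $\rho(s,t) < \infty$ or $s$ is $t \cat (n)$-large for some $n$. These sets are closed under extension, and Lemma \ref{reflection:ranks}(1) shows that every sequence has an extension in $D_t$.

\begin{lemma} \label{reflection:generic}
Suppose that $\sigma \in \lambda^\N$ has an initial segment in every $D_t$. Then $\sigma \in A$ if and only if $\sigma$ has an initial segment in $P$.
\end{lemma}

\begin{proof}
If $\sigma$ has an initial segment in $P$, then the definition of the sets $D_t$ allows us to recursively build $b \in \Baire$ such that $\sigma$ has a $(b \res k)$-large initial segment $s$ for every $k$. We can take $|s| \ge k$, in which case the fact that $(s, b \res k) \in L^0$ gives $(\sigma \res k, b \res k) \in T$. Thus $\sigma \in A$.

Otherwise, the eventual value of $\rho(\sigma \res m, \emptyset)$ is an ordinal. If $(\sigma, b)$ were a branch through $T$, then every $\rho(\sigma \res m, b \res k)$ would be positive. Their eventual values as $m \to \infty$ would then strictly decrease with $k$ by Lemma \ref{reflection:ranks}(2), which is impossible.
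\end{proof}

Fix a well-ordering of $\lambda^{<\N}$. Let $(h_k)_{k \in \N}$ enumerate the following functions: for each $t \in \N^{<\N}$, the function sending $s$ to its least extension in $D_t$; and the function $h$ that fixes $P$ pointwise and sends each $s \notin P$ to its least extension $s'$ with $\rho(s', \emptyset) < \infty$.

Suppose that $\alpha^{<\N}$ is closed under these functions. Then comeagerly many $\sigma \in \alpha^\N$ satisfy the hypothesis of Lemma \ref{reflection:generic}, so $A$ agrees with $\bigcup_{s \in P} \calN_s$ on a comeager subset of $\alpha^\N$. In particular, $P \cap \alpha^{<\N} \subseteq \tr_\alpha(A)$. If $s \in \alpha^{<\N} \setminus P$, then no element of $P$ is comparable with $h(s)$. Hence $A$ is meager in the non-empty set $\calN_{h(s)} \cap \alpha^\N$, so $s \notin \tr_\alpha(A)$. Thus $\tr_\alpha(A) = P \cap \alpha^{<\N}$.

As this applies to $\alpha = \lambda$, we obtain (2), as well as the case $\alpha = \lambda$ of (1). The general case of (1) follows by replacing $\lambda$ and $A$ with $\alpha$ and $A \cap \alpha^\N$.
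\end{proof}

\section{The bounded dichotomy} \label{bounded}

A \emph{graph} on $X$ is an irreflexive symmetric set $G \subseteq X \times X$, and a \emph{coloring} of $G$ is a function on $X$ that takes different values at $G$-related points. We say that a $\lambda$-presentation $\phi_G \colon C_G \to G$ is \emph{locally bounded} if
\begin{equation*}
\forall x \in X \ \exists \alpha < \lambda \ \{x\} \times G_x \subseteq \phi_G(C_G \cap \alpha^\N).
\end{equation*}
If $\kappa < \lambda$, then every $\kappa$-presentation of $G$ is a locally bounded $\lambda$-presentation.

\begin{theorem} \label{bounded:main}
Suppose that $\lambda$ is an uncountable regular cardinal, $X$ is a Hausdorff space, $E$ is an equivalence relation on $X$ with a $\lambda$-presentation $\phi_E \colon C_E \to E$, and $G$ is an $(E \times E)$-invariant graph on $X$ with a locally bounded $\lambda$-presentation $\phi_G \colon C_G \to G$. Then at least one of the following holds:
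\begin{enumerate}
\item There is an $E$-invariant coloring $f \colon X \to \bdd{\lambda}$ of $G$ that is ordinal definable from $\phi_E$ and $\phi_G$.
\item There is a continuous homomorphism $\pi \colon \Cantor \to X$ from $(\Gzero, \Hzero)$ to $(G, E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (2) fails. The points with no $G$-neighbors form an $E$-invariant set, on which we can let $f$ be constant, so we can assume that there are no such points. Let $\phi \colon C_G \to X$ be the second coordinate of $\phi_G$, which is then surjective. As $X$ is Hausdorff, the sets
\begin{align*}
D_E & = \{ (a,b,c) \in C_G^2 \times C_E \mid (\phi(a), \phi(b)) = \phi_E(c) \} \\
& \qquad \cup \{ (a,b,c) \in C_G^2 \times \lambda^\N \mid \phi(a) = \phi(b) \}, \\
D_G & = \{ (a,b,c) \in C_G^3 \mid (\phi(a), \phi(b)) = \phi_G(c) \}
\end{align*}
are closed. Fix trees $T_E$ and $T_G$ on $\lambda^3$ with these bodies. Any such trees will do; to obtain the definability in (1), take the sets of initial segments of the elements of $D_E$ and $D_G$.

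For each $\sigma \in \lambda^\N$, set $X_\sigma = \{ a \in \Baire \mid \sigma \circ a \in C_G \}$ and define $\phi_\sigma \colon X_\sigma \to X$ by $\phi_\sigma(a) = \phi(\sigma \circ a)$. Let $R_\sigma$ be the equivalence relation on $\Baire$ generated by
\begin{equation*}
\{ (a,b) \mid \exists c \in \Baire \ (\sigma \circ a, \sigma \circ b, \sigma \circ c) \in D_E \},
\end{equation*}
and let $G_\sigma$ be the $(R_\sigma \times R_\sigma)$-saturation of
\begin{equation*}
\{ (a,b) \mid \exists c \in \Baire \ (\sigma \circ a, \sigma \circ b, \sigma \circ c) \in D_G \}.
\end{equation*}
Then $X_\sigma$ is $R_\sigma$-invariant, $G_\sigma \subseteq X_\sigma \times X_\sigma$, and $\phi_\sigma$ is a continuous homomorphism from $(G_\sigma, R_\sigma \res X_\sigma)$ to $(G, E)$. Moreover, each fiber of $\phi_\sigma$ is contained in a single $R_\sigma$-class.

Let $r(\sigma) \in \Cantor$ code, in a fixed recursive manner, the two trees on $\N^3$ consisting of the triples $(u,v,w)$ for which $(\sigma \circ u, \sigma \circ v, \sigma \circ w)$ is in $T_E$ and $T_G$, respectively. Then $r \colon \lambda^\N \to \Cantor$ is continuous, and $R_\sigma$ and $G_\sigma$ are defined from $r(\sigma)$ by $\Sigma^1_1$ formulas that do not depend on $\sigma$.

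Fix a standard enumeration $(A_e^r)_{e \in \N}$ of the $\Sigma^1_1(r)$ subsets of $\Baire$, uniform in $r$. For $e \in \N$ and $x \in X$, set
\begin{equation*}
B_{e,x} = \{ \sigma \in \lambda^\N \mid \exists a \in X_\sigma \cap [A_e^{r(\sigma)}]_{R_\sigma} \ \phi_\sigma(a) = x \}.
\end{equation*}
There is a closed set $K_e \subseteq \Cantor \times \Baire \times \Baire$ such that $a \in [A_e^{r(\sigma)}]_{R_\sigma}$ if and only if $\exists w \ (r(\sigma), a, w) \in K_e$. Hence $B_{e,x}$ is the projection of the closed set of triples $(\sigma, a, w)$ for which $\sigma \circ a \in \phi^{-1}(\{x\})$ and $(r(\sigma), a, w) \in K_e$, so it is uniformly analytic. For each infinite $\alpha \le \lambda$, define
\begin{equation*}
\tau_\alpha(x) = \{ (e,s) \in \N \times \alpha^{<\N} \mid s \in \tr_\alpha(B_{e,x}) \}.
\end{equation*}

We will repeatedly use the fact that any given countable subset of $\alpha$ is contained in the range of comeagerly many $\sigma \in \alpha^\N$.

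\begin{lemma} \label{bounded:invariant}
If $x \mathrel{E} y$, then $\tau_\lambda(x) = \tau_\lambda(y)$.
\end{lemma}

\begin{proof}
Fix $a^*, b^* \in C_G$ and $c^* \in C_E$ with $\phi(a^*) = x$, $\phi(b^*) = y$, and $\phi_E(c^*) = (x,y)$. If the range of $\sigma$ contains those of $a^*$, $b^*$, and $c^*$, then the fibers of $\phi_\sigma$ over $x$ and $y$ are non-empty and lie in the same $R_\sigma$-class. Hence $B_{e,x}$ and $B_{e,y}$ agree on a comeager subset of $\lambda^\N$ for all $e \in \N$.
\end{proof}

We say that an infinite ordinal $\alpha \le \lambda$ is \emph{adequate} for $x$ if $x \in \phi(C_G \cap \alpha^\N)$ and $\{x\} \times G_x \subseteq \phi_G(C_G \cap \alpha^\N)$.

\begin{lemma} \label{bounded:separate}
If $\alpha$ is adequate for $x$ and $x \mathrel{G} y$, then $\tau_\alpha(x) \neq \tau_\alpha(y)$.
\end{lemma}

\begin{proof}
Fix $a^*, b^* \in C_G \cap \alpha^\N$ with $\phi(a^*) = x$ and $\phi_G(b^*) = (x,y)$. Then $\phi(b^*) = y$, so $(a^*, b^*, b^*) \in D_G$.

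Assume that $\tau_\alpha(x) = \tau_\alpha(y)$. By Proposition \ref{reflection:main}(1), the sets $B_{e,x}$ and $B_{e,y}$ agree on a comeager subset of $\alpha^\N$ for every $e$. We can therefore find $\sigma \in \alpha^\N$, whose range contains those of $a^*$ and $b^*$, such that
\begin{equation*}
\forall e \in \N \ (\sigma \in B_{e,x} \iff \sigma \in B_{e,y}).
\end{equation*}
Fix $a, b \in \Baire$ with $\sigma \circ a = a^*$ and $\sigma \circ b = b^*$, so that $a \mathrel{G_\sigma} b$. If $A = A_e^{r(\sigma)}$ is $R_\sigma$-invariant, then it contains every fiber of $\phi_\sigma$ that it intersects, so
\begin{equation*}
a \in A \iff \sigma \in B_{e,x} \iff \sigma \in B_{e,y} \iff b \in A.
\end{equation*}
Proposition \ref{analytic:homomorphism} now yields a continuous homomorphism $\pi$ from $(\Gzero, \Hzero)$ to $(G_\sigma, R_\sigma)$. As $s_{0,0} = s_{0,1} = \emptyset$, every point of $\Cantor$ occurs in a pair in $\Gzero$, so $\pi(\Cantor) \subseteq X_\sigma$. But then $\phi_\sigma \circ \pi$ witnesses (2), contrary to our assumption.
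\end{proof}

We say that $\alpha < \lambda$ is \emph{good} for $x$ if it is adequate for $x$ and
\begin{equation*}
\tau_\alpha(x) = \tau_\lambda(x) \cap (\N \times \alpha^{<\N}).
\end{equation*}

\begin{lemma} \label{bounded:good}
Every $x \in X$ has a good ordinal.
\end{lemma}

\begin{proof}
As $\phi_G$ is locally bounded and $\lambda$ has uncountable cofinality, some $\alpha_0 < \lambda$ is adequate for $x$, as is every larger ordinal below $\lambda$. Let $H$ be the countable set of functions obtained by applying Proposition \ref{reflection:main}(2) to each of the sets $B_{e,x}$. Given $\alpha_k < \lambda$, the set $H \times \alpha_k^{<\N}$ is well-orderable and has cardinality below $\lambda$. By regularity, there is a least $\alpha_{k+1} \in [\alpha_k, \lambda)$ such that every $h \in H$ sends $\alpha_k^{<\N}$ into $\alpha_{k+1}^{<\N}$. Then $\sup_{k \in \N} \alpha_k$ is good for $x$.
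\end{proof}

Let $\alpha(x)$ be the least ordinal that is good for some element of $[x]_E$, and define
\begin{equation*}
g(x) = (\alpha(x), \tau_\lambda(x) \cap (\N \times \alpha(x)^{<\N})).
\end{equation*}
Lemma \ref{bounded:invariant} shows that $g$ is $E$-invariant. To see that it is a coloring, suppose that $g(x) = g(x') = (\alpha, v)$, and fix $y \in [x]_E$ and $y' \in [x']_E$ for which $\alpha$ is good. Then
\begin{equation*}
\tau_\alpha(y) = \tau_\lambda(y) \cap (\N \times \alpha^{<\N}) = \tau_\lambda(x) \cap (\N \times \alpha^{<\N}) = v,
\end{equation*}
and similarly $\tau_\alpha(y') = v$. By Lemma \ref{bounded:separate}, the points $y$ and $y'$ are not $G$-related. As $G$ is $(E \times E)$-invariant, neither are $x$ and $x'$.

Finally, fix an ordinal-definable injection $j$ of the disjoint union of $\lambda$ and $\N \times \lambda^{<\N}$ into $\lambda$, and set $f(x) = j(\{\alpha\} \sqcup v)$, where $g(x) = (\alpha, v)$. This set determines $g(x)$, and it is bounded because its cardinality is below $\lambda$.
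\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Apply Theorem \ref{bounded:main} to $G = {\sim}E$. An $E$-invariant coloring of $G$ is precisely a reduction of $E$ to equality. If there is instead a continuous homomorphism $\pi$ from $(\Gzero, \Hzero)$ to $({\sim}E, E)$, then $(\pi \times \pi)^{-1}(E)$ has the Baire property, misses $\Gzero$, and contains $\Hzero$, so Proposition \ref{analytic:embedding} provides the embedding.
\end{proof}

The same proof works whenever ${\sim}E$ has a locally bounded $\lambda$-presentation. Without local boundedness, Lemma \ref{bounded:invariant} and the case $\alpha = \lambda$ of Lemma \ref{bounded:separate} still show that $\tau_\lambda$ is a complete invariant. This recovers the classification by arbitrary subsets of $\lambda$ mentioned in the introduction.

\section{Co-analytic equivalence relations} \label{coanalytic}

In this section, we work in $\ZFC$.

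\begin{proof}[Proof of Theorem \ref{intro:coanalytic}]
Fix a real $z$ for which $E$ is $\Pi^1_1(z)$. By Shoenfield absoluteness, $E$ remains an equivalence relation in every set-generic extension. Consider the following statement:
\begin{itemize}
\item[$(*)$] There is a continuous homomorphism $\pi$ from $\Ezero$ to $E$ such that $(\pi \times \pi)^{-1}({\sim}E)$ is comeager.
\end{itemize}
As $\Ezero$ is meager and contains $\Hzero$, Proposition \ref{analytic:embedding}(2) shows that $(*)$ is equivalent to (2). Being a homomorphism is a $\Pi^1_1(z)$ property of $\pi$. The comeagerness condition is $\Sigma^1_1(z)$, since this pointclass is closed under category quantifiers. Hence $(*)$ is $\Sigma^1_2(z)$, so (2) is absolute to set-generic extensions.

In $V$ and in each such extension, $E$ is $\omega$-universally Baire, a tree recursive in $z$ gives an $\omega$-presentation of ${\sim}E$, and the Shoenfield tree gives an $\omega_1$-presentation of $E$. The proof of Theorem \ref{bounded:main} defines $f$ from these presentations by a single formula. So if (2) fails, then this formula witnesses (1).

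Suppose now that a formula defining $f$ witnesses (1), and that $\pi$ witnesses $(*)$. Force with pairs of finite binary sequences to add a pair $(c_0, c_1)$ of Cohen reals. Given an ordinal $\xi$ and $i < 2$, consider the Boolean value of ``$\xi \in f(\pi(\dot{c}_i))$.'' As $\pi$ remains a homomorphism, this value is fixed by all of the automorphisms that flip finitely many digits, so it is $0$ or $1$. The automorphism that exchanges the two coordinates shows that it does not depend on $i$. Thus $f(\pi(c_0)) = f(\pi(c_1))$.

On the other hand, $(\pi \times \pi)^{-1}({\sim}E)$ contains a dense $G_\delta$ set in $V$, and this containment persists by Shoenfield absoluteness. So $\pi(c_0)$ and $\pi(c_1)$ are $E$-inequivalent, a contradiction.
\end{proof}

To compare this with \cite{HjorthCoanalytic}, take $T_E$, $T_G$, and the trees for the sets $B_{e,x}$ to be those read directly off of their definitions. Their restrictions to an ordinal $\alpha$ are then absolutely definable from $\alpha$, $z$, and $x$. The same is true of $\tau_\alpha(x)$, since it is computed by the transfinite recursion in the proof of Proposition \ref{reflection:main}. For countable $\alpha$, the statement that $\exists y \in [x]_E \ \tau_\alpha(y) = v$ is therefore $\Sigma^1_2$ in $z$, $x$, and a code for $(\alpha, v)$. So it holds if and only if the collapse of $\alpha$ forces it over $L[z,x]$. As every infinite ordinal is adequate, it follows that $f(x)$ is defined in $L[z,x]$ by a fixed formula with parameters $z$, $x$, and $\omega_1^V$. If every real has a sharp, then a code for $f(x)$ can be read off of $(z,x)^\#$, so $f$ is $\Delta^1_3(z)$ in the codes.

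\section{Projective equivalence relations} \label{projective}

In this section, we assume $\AD$, fix $n \in \N$, and set $\delta = \bdelta^1_{2n+1}$. We use the following standard facts (see \cite{KechrisAD} and \cite[Chapters 4, 6, and 7]{Moschovakis}):
\begin{itemize}
\item Every subset of a Polish space has the Baire property, and well-ordered unions of meager subsets of Polish spaces are meager.
\item The ordinal $\delta$ is an uncountable regular cardinal, and every $\bSigma^1_{2n+1}$ set is $\kappa$-Souslin for some $\kappa < \delta$.
\item Every $\bPi^1_{2n+1}$ set has a $\bPi^1_{2n+1}$-scale with values below $\delta$.
\item There is a $\bPi^1_{2n+1}$-norm $\nu$ from a $\bPi^1_{2n+1}$ set $P \subseteq \Baire$ onto $\delta$. A set $A \subseteq \delta$ is bounded if and only if $\nu^{-1}(A)$ is $\bDelta^1_{2n+1}$, by the coding lemma and the boundedness theorem.
\end{itemize}

\begin{proposition} \label{projective:local}
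Suppose that $G$ is a $\bPi^1_{2n+1}$ graph on $\Baire$ whose vertical sections are $\bDelta^1_{2n+1}$. Then $G$ has a locally bounded $\delta$-presentation.
\end{proposition}

\begin{proof}
Fix a $\bPi^1_{2n+1}$-scale $(\nu_i)_{i \in \N}$ on $G$ with values below $\delta$. The body of the associated tree on $\N \times \N \times \delta$ projects onto $G$, and contains $(x, y, (\nu_i(x,y))_{i \in \N})$ for all $(x,y) \in G$.

For fixed $x$, each $\nu_i$ induces a $\bDelta^1_{2n+1}$ prewellordering of $\{x\} \times G_x$, so it takes fewer than $\delta$ values on this set. By regularity, the branches above with first coordinate $x$ use fewer than $\delta$ elements of $\N \times \N \times \delta$. These form a bounded set under any identification of $\N \times \N \times \delta$ with $\delta$.
\end{proof}

\begin{proposition} \label{projective:optimal}
There is a $\bPi^1_{2n+1}$ equivalence relation on $\Baire$ whose quotient is in bijection with $\bdd{\delta}$.
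\end{proposition}

\begin{proof}
Fix the usual parametrization $(U_d)_{d \in D}$ of the $\bDelta^1_{2n+1}$ subsets of $\Baire$. Here $D \subseteq \Baire$ is $\bPi^1_{2n+1}$, and the relation $u \in U_d$ has both a $\bSigma^1_{2n+1}$ and a $\bPi^1_{2n+1}$ definition that is correct for $d \in D$. The set
\begin{equation*}
Q = \{ d \in D \mid \forall u \in U_d \ (u \in P \text{ and } \nu^{-1}(\{\nu(u)\}) \subseteq U_d) \}
\end{equation*}
is then $\bPi^1_{2n+1}$, since $\nu^{-1}(\{\nu(u)\})$ is $\bSigma^1_{2n+1}$ uniformly in $u \in P$. So too is the equivalence relation given by
\begin{equation*}
d \mathrel{E} d' \iff d = d' \text{ or } (d, d' \in Q \text{ and } U_d = U_{d'}).
\end{equation*}
The map $d \mapsto \nu(U_d)$ induces a bijection of $Q / E$ with $\bdd{\delta}$, and the remaining classes are singletons. As the disjoint union of $\bdd{\delta}$ and $\Baire$ injects into $\bdd{\delta}$, the Schr\"oder--Bernstein theorem yields the desired bijection.
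\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:projective}]
In both cases, $E$ is $\delta$-Souslin and $\omega$-universally Baire. Moreover, ${\sim}E$ has a locally bounded $\delta$-presentation. In the first case, this is because it is $\kappa$-Souslin for some $\kappa < \delta$, and in the second, it follows from Proposition \ref{projective:local}. So Theorem \ref{bounded:main} and Proposition \ref{analytic:embedding} show that (1) or (2) holds.

If both hold, then there is a reduction $f$ of $\Ezero$ to equality on $\bdd{\delta}$. For each $\xi < \delta$, the set $\{ c \in \Cantor \mid \xi \in f(c) \}$ is $\Ezero$-invariant, and is therefore meager or comeager. As well-ordered unions of meager sets are meager, it follows that $f$ is constant on a comeager set, although every $\Ezero$-class is countable. The last assertion of the theorem is Proposition \ref{projective:optimal}.
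\end{proof}

Our argument does not treat $E$ and its complement symmetrically. If $E$ is $\kappa$-Souslin and ${\sim}E$ is merely $\lambda$-Souslin, then the presentation of ${\sim}E$ need not be locally bounded, so there may be no adequate ordinal below $\lambda$. We therefore leave open whether sharps can be eliminated from the Hjorth--Kechris theorem for analytic equivalence relations with non-Borel classes, and whether Theorem \ref{intro:projective} holds for all $\bSigma^1_{2n+1}$ equivalence relations when $n > 0$.

\end{document}
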